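# A Dichotomy for Matching Patterns with Variables under Hamming and Edit Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern is a word over terminal letters and variables. Its distance to a word $w$ is the least distance between $w$ and a word obtained by substituting for the variables. Computing this distance is NP-hard, and earlier work has sorted a few classes of patterns into easy and hard ones. We classify all recursively enumerable classes that are defined by the order of the variables. Two parameters decide the outcome. The first is the treewidth of the graph that joins neighbouring variables. The second is the *return rank*, the largest rank of the Parikh vectors of the stretches between occurrences of one variable. Under Hamming distance, matching takes polynomial time if both are bounded. Otherwise it is W[1]-hard, even over a binary alphabet. The tractable side strictly contains the classes of bounded locality. Under edit distance the same dichotomy holds, with the number of occurrences of a variable in place of the return rank.

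## 1 Introduction

A *pattern* is a word such as $x\,\mathtt{ab}\,y\,x\,\mathtt{b}\,y$, in which $\mathtt a,\mathtt b$ are *terminals* and $x,y$ are *variables*. A substitution replaces all occurrences of each variable by one and the same terminal word. The *matching problem* asks whether some substitution turns a given pattern into a given word. It arises in learning theory, word equations, database theory and regular expressions with backreferences; see the survey [14].

Matching is NP-complete [1] and W[1]-hard in the length of the pattern [8]. Much of the literature therefore asks which arrangements of the variables make it easy. Polynomial algorithms are known for patterns with few repeated variables or small scope coincidence degree [7, 19], for patterns of bounded locality [4], and more generally for patterns whose graph of positions has bounded treewidth [19]. Certain repetitive patterns are easy although that treewidth is unbounded [5].

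Gawrychowski, Manea and Siemer [10] raised the same question for approximate matching, and found that the known parameters give the wrong answer. Under Hamming distance, one repeated variable already causes W[1]-hardness. Of the parameters above, only locality still gives a polynomial algorithm. Under edit distance, they later showed that even patterns with a single variable are hard [11]. To our knowledge, no characterisation of the tractable classes was known for either distance.

**Our Contribution.** We give this characterisation for both distances. The *skeleton* of a pattern is what remains when its terminals are deleted. We consider all patterns whose skeleton belongs to an arbitrary recursively enumerable class $\mathcal C$. Regular, unary, non-cross and $k$-local patterns are classes of this form, as are those with few repeated variables or small scope coincidence degree.

The *adjacency graph* of a skeleton joins two variables if they stand next to each other somewhere. For a variable $x$, take each stretch from one occurrence of $x$ to the next, and count how often every variable appears in it. The *return rank* is the largest rank, over all $x$, of these count vectors. Assuming $\mathrm{FPT}\ne\mathrm W[1]$, we prove the following.

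* **Hamming distance** (Theorem 5.6). Matching is polynomial if and only if the return rank and the treewidth of the adjacency graph are both bounded on $\mathcal C$.
* **Edit distance** (Theorem 6.4). Matching is polynomial if and only if the number of occurrences of a variable and the treewidth of the adjacency graph are both bounded on $\mathcal C$.

All other classes are W[1]-hard in the length of the skeleton, under fpt Turing reductions. So, for these classes, fixed-parameter tractability in that parameter already implies polynomial time. Table 1 shows some consequences.

**Table 1.** Here $k$ is a constant, "hard" means W[1]-hard, and entries without a reference are new.

| Skeletons | Return rank | Treewidth | Hamming | Edit |
|---|---|---|---|---|
| regular | $0$ | $\le1$ | P [10] | P [11] |
| $k$-local | $\le 2k$ | $\le 2k$ | P [10] | hard [11] |
| one repeated variable | unbounded | $\le 2$ | hard [10] | hard [11] |
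| all powers of $k$-local skeletons | $\le 2k+1$ | $\le 2k+1$ | P | hard [11] |
| any class with these bounds | bounded | bounded | P | P iff occurrences are bounded |
| any class with these bounds | arbitrary | unbounded | hard | hard |
| any class with these bounds | unbounded | arbitrary | hard | hard |

The statements are modelled on the dichotomy for constraint satisfaction of Grohe, Schwentick and Segoufin [13] and Grohe [12], from which our lower bounds start. The algorithms combine column-wise majority, as in [10], with dynamic programming on a tree decomposition, as in [9, 19]. The adjacency graph was used by Casel et al. [3], who related locality to the cutwidth of its multigraph version. Our rank is named after return words [6].

The main difficulty is that a hardness proof cannot choose its skeleton. In particular, it cannot insert fresh variables that let parts of the pattern slide independently. All positions are linear functions of the lengths of the variables, and these functions may be heavily dependent. We show that bounded return rank limits the dependencies: the functions we need split into boundedly many linearly independent sets. Each set then carries information modulo its own prime.

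Section 3 gives the algorithm for Hamming distance. Section 4 contains the combinatorial results, Section 5 the lower bounds, and Section 6 the case of edit distance.

**Future Work.** Our reductions use a large number of mismatches, so they do not classify exact matching. That question remains open. Under the Exponential Time Hypothesis (ETH), the exponent of our Hamming algorithm is optimal up to a logarithmic factor when one of the two parameters is bounded (Corollary 5.7). We do not know the right exponent when both grow.

## 2 Preliminaries

We write $[a:b]=\{a,\dots,b\}$, and $u[a:b]$ for the corresponding factor of a word $u$. A pattern has the form
$$\alpha=t_0\,\sigma[1]\,t_1\cdots\sigma[m]\,t_m,$$
where the $t_i$ are possibly empty terminal words and $\sigma$ is a non-empty word of variables, the *skeleton*. A substitution $h$ maps variables to possibly empty terminal words. Put $d_{\mathtt{HAM}}(\alpha,w)=\min_h d_{\mathtt{HAM}}(h(\alpha),w)$, where words of different lengths are at distance $\infty$. Define $d_{\mathtt{ED}}(\alpha,w)$ in the same way for the unit-cost edit distance. Throughout, $n=|w|+|\alpha|$.

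> **Approximate Matching for $\mathcal C$: $\mathtt{MisMatch}_{\mathcal C}$**
> **Input:** A pattern $\alpha$ with skeleton in $\mathcal C$, a word $w$, an integer $\Delta$.
> **Question:** Is $d_{\mathtt{HAM}}(\alpha,w)\le\Delta$?

The problem $\mathtt{EdMatch}_{\mathcal C}$ asks the same for $d_{\mathtt{ED}}$. Our algorithms also compute the distance.

For words $u_1,\dots,u_k$ of equal length, let $\mathrm{med}(u_1,\dots,u_k)=\min_v\sum_i d_{\mathtt{HAM}}(v,u_i)$. The minimum is attained by taking a most frequent letter in each column [10]. In particular, $\mathrm{med}$ is a sum over the columns.

**Parameters of a skeleton.** Let $X$ be the set of variables of $\sigma$. An index $i$ with $\sigma[i]=x$ is an *occurrence* of $x$, and $\mathrm{occ}(\sigma)$ is the largest number of occurrences of a variable. The graph $G_\sigma$ has vertex set $X$, and joins distinct $x,y$ if $xy$ or $yx$ is a factor of $\sigma$.

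The *Parikh vector* of a word over $X$ lists the number of occurrences of each variable. For a *boundary* $i\in[0:m]$, let $p_i\in\mathbb Q^X$ be the Parikh vector of $\sigma[1:i]$. Occurrence $i$ has *start vector* $p_{i-1}$ and *end vector* $p_i$. Define
$$R_x=\mathrm{span}\{p_i-p_j:\sigma[i]=\sigma[j]=x\},\qquad \mathrm{rr}(\sigma)=\max_x\dim R_x .$$
Start vectors give the same differences as end vectors. Hence the spaces $V_x^-$ and $V_x^+$, spanned by the start vectors and by the end vectors of $x$, have dimension at most $\mathrm{rr}(\sigma)+1$. Clearly $\mathrm{rr}(\sigma)<\mathrm{occ}(\sigma)$.

For $Y\subseteq X$, let $\sigma|_Y$ be $\sigma$ with all other variables deleted, and let $\pi_Y$ be the projection onto the coordinates in $Y$. Deleting variables does not increase the return rank, and reversing $\sigma$ preserves it. Every subspace $D\subseteq\mathbb Q^X$ has a *pivot set*: a set $Y$ of $\dim D$ variables such that $\pi_Y$ is injective on $D$.

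For a vector $\ell\in\mathbb N^X$ of lengths, we always write $P_i=p_i\cdot\ell$. Thus $P_i-P_{i-1}=\ell_{\sigma[i]}$.

**Known results.** A *binary CSP on a graph $G$* consists of a domain $[0:N-1]$ and a relation $\Gamma_{xy}$ for each edge $xy$. It asks for values $a_x$ with $(a_x,a_y)\in\Gamma_{xy}$ for all edges.

**Theorem 2.1** ([12, 13]; [15]). *Let $\mathcal G$ be a recursively enumerable class of graphs of unbounded treewidth. Binary CSP on graphs $G\in\mathcal G$ is W[1]-hard with parameter $|G|$. Under ETH, it has no algorithm with running time $f(G)N^{o(k/\log k)}$, where $k=\mathrm{tw}(G)$.*

**Theorem 2.2** (Rado [17]). *Let $(S_e)_{e\in I}$ be a finite family of finite sets of vectors, and let $c\ge1$ be an integer. Suppose that $|J|\le c\cdot\dim\mathrm{span}\bigcup_{e\in J}S_e$ for all $J\subseteq I$. Then one can choose $v_e\in S_e$ and colour $I$ with $c$ colours so that the vectors of each colour form a linearly independent family.*

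Rado's theorem is the case $c=1$. The general case follows by placing a copy of each $S_e$ in each of $c$ direct summands. If the $S_e$ are singletons, the hypothesis holds as soon as every subspace $D$ contains at most $c\dim D$ members of the family.

## 3 An Efficient Solution for $\mathtt{MisMatch}$

**Theorem 3.1.** *Let $\alpha$ have skeleton $\sigma$, and put $d=\mathrm{rr}(\sigma)$ and $k=\mathrm{tw}(G_\sigma)$. Then $d_{\mathtt{HAM}}(\alpha,w)$ can be computed in $n^{(d+2)(k+1)+O(1)}$ time.*

*Proof.* Let $T=|w|-\sum_i|t_i|$. A substitution with length vector $\ell$ produces a word of length $|w|$ exactly when $P_m=T$. In that case $P_i$ determines the factor of $w$ aligned with $t_i$, and the pair $(P_{i-1},P_i)$ determines the factor aligned with occurrence $i$.

Say that the boundaries $i-1$ and $i$ *touch* the variable $\sigma[i]$. The vectors $p_b$ of the boundaries touching $x$ span a space $V_x$ of dimension at most $d+2$, since $V_x$ is generated by $R_x$ and the two vectors of one occurrence.

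A *state* of $x$ assigns a number $P_b\in[0:T]$ to each boundary $b$ touching $x$, subject to three conditions:

* the map $p_b\mapsto P_b$ extends to a linear function on $V_x$;
* $P_{i-1}\le P_i$ for the occurrences $i$ of $x$;
* $P_m=T$, if $m$ touches $x$.

A state is determined by its values on a basis chosen among the $p_b$. So there are at most $(T+1)^{d+2}$ states, and we can list them. By linearity, $P_i-P_{i-1}$ is the same for all occurrences $i$ of $x$, and $P_0=0$ if $0$ touches $x$.

The *cost* of a state is the value of $\mathrm{med}$ on the factors aligned with $x$, plus the mismatches of the blocks $t_i$ with $\sigma[i]=x$. States of two variables are *compatible* if they agree on all boundaries touching both. This is a restriction only for the edges of $G_\sigma$. Compatible choices of one state per variable correspond exactly to length vectors with $P_m=T$. Their total cost, plus the fixed cost of $t_0$, is the least number of mismatches of a substitution with those lengths.

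We find a tree decomposition of width $k$ in $n^{k+O(1)}$ time [2]. The usual dynamic programming over its bags then finds a cheapest compatible choice within the stated time. ∎

**Remark 3.2.** A skeleton is *$k$-local* if its variables can be marked one after another so that the marked positions always form at most $k$ blocks. At every stage, at most $2k$ edges of $G_\sigma$ join marked to unmarked variables. So $G_\sigma$ has cutwidth, and hence treewidth, at most $2k$. Each end of a maximal run of $x$ is an end of a marked block just before or just after $x$ is marked. Thus $x$ has at most $2k$ runs, and $\dim R_x\le 2k$.

Passing from $\sigma$ to a power $\sigma^j$ adds at most one edge to the graph and at most one dimension to each $R_x$. Theorem 3.1 therefore covers all powers of $k$-local skeletons, with arbitrary terminals in between. These have unbounded locality: for $s\ge2$, the skeleton $(x_1\cdots x_s)^j$ is not $(j-1)$-local.

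## 4 Skeletons of Bounded Return Rank

In this section $\mathrm{rr}(\sigma)\le d$. By Ramsey's theorem [18], fix $r=r(d)$ such that every red/blue colouring of the triples of an $r$-element set has a monochromatic subset of size $2d+5$.

A variable $y$ *follows* a subspace $D$ if $y=\sigma[i+1]$ for some $i\in[1:m-1]$ with $p_i\in D$.

**Lemma 4.1.** *If $\dim D\le d+1$, then fewer than $r$ variables follow $D$. In general, at most $r\dim D$ variables follow $D$.*

*Proof.* Let $\dim D\le d+1$. Suppose that there are boundaries $i_1<\dots<i_r$ with $p_{i_b}\in D$ and pairwise distinct variables $y_b=\sigma[i_b+1]$.

If $y$ occurs in the suffix $\sigma[i_b+1:m]$, let $u(b,y)$ be the part of this suffix before the first $y$. The Parikh vector of $u(b,y)$ is a start vector of $y$ minus $p_{i_b}$. So, for fixed $y$, all these vectors lie in $V_y^-+D$, which has dimension at most $2d+2$.

For $a<b<c$, the word $u(b,y_c)$ is defined. Colour the triple red if this word contains $y_a$, and blue otherwise. Take a monochromatic set of size $s=2d+5$ and renumber it as $1,\dots,s$. Consider the $2d+3$ indices $b$ with $1<b<s$.

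* If the colour is blue, then $u(b,y_s)$ begins with $y_b$ and contains no $y_a$ with $a<b$.
* If the colour is red, then after boundary $i_b$ the variable $y_1$ appears before every $y_c$ with $c>b$. So $u(b,y_1)$ is defined, begins with $y_b$, and contains no $y_c$ with $c>b$.

In both cases, the Parikh vectors of these words, restricted to $y_2,\dots,y_{s-1}$, form a triangular matrix with positive diagonal. Its rank is $2d+3$, a contradiction.

Now let $D$ be arbitrary, with pivot set $Y$. For $z\in Y$ put
$$D_z=\{v\in D:\pi_Yv\in\pi_YV_z^+\}.$$
As $\pi_Y$ is injective on $D$, we have $\dim D_z\le d+1$. Let $i\ge1$ and $p_i\in D$. Then $p_i\neq0$, so $\sigma[1:i]$ contains a variable of $Y$. If $z$ is the last one, then $\pi_Yp_i$ is the projection of an end vector of $z$, and so $p_i\in D_z$. Every variable following $D$ thus follows one of the $\dim D$ spaces $D_z$. ∎

**Corollary 4.2.** *The maximum degree of $G_\sigma$ is less than $\delta:=2r$.*

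*Proof.* Each right neighbour of $x$ follows $V_x^+$. For the left neighbours, reverse $\sigma$. ∎

Call a pair $(x,y)$ of distinct variables *glued* if every $x$ is immediately followed by $y$ and every $y$ is immediately preceded by $x$. A skeleton without glued pairs is *reduced*.

**Lemma 4.3.** *From $\sigma$ one can compute a reduced skeleton $\hat\sigma$ with $\mathrm{rr}(\hat\sigma)\le\mathrm{rr}(\sigma)$ and $\mathrm{tw}(G_\sigma)\le2\,\mathrm{tw}(G_{\hat\sigma})+2$. Every pattern with skeleton $\hat\sigma$ can be turned into a pattern with skeleton $\sigma$ that has the same images under substitutions.*

*Proof.* The glued pairs arrange $X$ into disjoint directed paths. There are no cycles, because first occurrences increase along glued pairs. Let $\hat\sigma$ keep only the first variable of each path. Replacing each kept variable by its whole path recovers $\sigma$, and this replacement does not change the set of images of a pattern. A glued pair in $\hat\sigma$ would join two of the paths, so $\hat\sigma$ is reduced.

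Take a tree decomposition of $G_{\hat\sigma}$ and replace each vertex by the two ends of its path. This covers all edges of $G_\sigma$ except those at inner vertices of paths. These are covered by attaching bags of size three. ∎

The second result says that neighbouring variables supply many independent vectors from the spaces $R_x$.

**Lemma 4.4.** *Let $\sigma$ be reduced. Let $x_1y_1,\dots,x_qy_q$ be factors of $\sigma$ that involve $2q$ distinct variables, and let $D=\sum_j(R_{x_j}+R_{y_j})$. Then $q\le(d+6)\dim D$.*

*Proof.* Let $q\ge1$ and $\rho=\dim D$. As $(x_1,y_1)$ is not glued, one of these variables is repeated, so $\rho\ge1$. Let $W$ be the set of the $2q$ variables, and let $\tau=\sigma|_W$.

Form a graph on the $4q$ symbols $x^-,x^+$ with $x\in W$. Join $x^+$ to $y^-$ whenever $xy$ is a factor of $\tau$, allowing $x=y$. Let $\kappa$ be the number of connected components. We first show that $\kappa$ is large.

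Work in $\mathbb Q^W/\pi_WD$. For $x\in W$, all start vectors of $x$ have the same image $v(x^-)$ in this space, and all end vectors have the same image $v(x^+)$. The map $v$ is constant on components. The differences $v(x^+)-v(x^-)$ are the images of the unit vectors, so they span the space. Hence $2q-\rho\le\kappa-1$.

Only the first and the last variable of $\tau$ can give an isolated symbol, so there are at most two. Summing over components $K$, we get
$$\sum_{|K|\ge3}(|K|-2)\le4q-2\kappa+2\le2\rho .$$
For $|K|\ge3$ we have $|K|\le3(|K|-2)$. These components therefore contain at most $6\rho$ symbols, and at most $3\rho$ of the edges $\{x_j^+,y_j^-\}$.

Call $j$ *good* if $\{x_j^+,y_j^-\}$ is a whole component, $\tau$ does not end with $x_j$, and $\tau$ does not begin with $y_j$. At least $q-3\rho-2$ indices are good.

For good $j$, the pair $(x_j,y_j)$ is glued in $\tau$ but not in $\sigma$. So $\sigma$ has a factor $x_ju_jy_j$, where $u_j$ is non-empty and has no variable from $W$. Suppose that $x_jy_j$ occurs at indices $a,a+1$, and that $x_ju_jy_j$ starts at index $b$ and ends at index $c$. The Parikh vector of $u_j$ is
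$$(p_{c-1}-p_a)-(p_b-p_a)\in R_{y_j}+R_{x_j}\subseteq D.$$
Consequently, each $u_j$ contains a variable from a fixed pivot set of $D$.

Finally, a variable $z$ occurs in $u_j$ for at most $d+1$ good indices $j$. To see this, put $\chi_j(v)=v[x_j]-v[y_j]$. For good $j$, the value $\chi_j(p_i)$ is $1$ if the last variable from $W$ in $\sigma[1:i]$ is $x_j$, and $0$ otherwise. An end vector of $z$ inside $u_j$ thus has $\chi_j=1$, and $\chi_{j'}=0$ for all other good $j'$. Such vectors for different $j$ are linearly independent, and they lie in $V_z^+$.

So there are at most $(d+1)\rho$ good indices, and $q\le3\rho+2+(d+1)\rho\le(d+6)\rho$. ∎

## 5 Lower Bounds for $\mathtt{MisMatch}$

### 5.1 From costs on boundaries to mismatches

We first show that, for every skeleton, Hamming distance can express the following problem.

> **Placement: $\mathtt{Place}$**
> **Input:** A skeleton $\sigma$ of length $m$ and a positive integer $T\equiv m\pmod 2$. A table $f_i:[0:T]\to[-M:M]$ for each boundary $i$. Tables $g^-_{ij},g^+_{ij}:[0:T]^2\to[-M:M]$ for each pair $i<j$ with $\sigma[i]=\sigma[j]$.
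> **Question:** Is there a vector $\ell$ of positive odd integers with $P_m=T$ and
> $$\mathrm{cost}(\ell):=\sum_if_i(P_i)+\sum_{i<j}\big(g^-_{ij}(P_{i-1},P_{j-1})+g^+_{ij}(P_i,P_j)\big)\le0\,?$$

The entries of $\ell$ are all odd exactly when $P_i\equiv i\pmod2$ for all $i$.

**Lemma 5.1.** *In time polynomial in $m$, $T$ and $M$, an instance of $\mathtt{Place}$ can be transformed into an equivalent instance $(\alpha,w,\Delta)$ of $\mathtt{MisMatch}$ over $\{0,1\}$. The pattern $\alpha$ has skeleton $\sigma$, and no two of its variables are adjacent.*

*Proof.* The first gadget realises the tables $g^\pm_{ij}$ through the images of the variables. The second realises the tables $f_i$ through the terminal blocks.

**First gadget.** Put $F_{ij}(a,b)=g^-_{ij}(a,b)$ if $a\equiv i-1\pmod2$, and $F_{ij}(a,b)=-g^+_{ij}(a,b)$ otherwise. For $a,b\in[0:T-1]$ put
$$\beta_{ij}(a,b)=2M+F_{ij}(a+1,b+1)-F_{ij}(a,b)\in[0:4M].$$

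For every occurrence $i$ and every $a\in[0:T-1]$ we build a binary *cell* $C_{i,a}$. All cells will have the same length $K$ and exactly $K/2$ ones. For each variable $x$ there will be an even number $\kappa_x$ such that, for all choices of indices $a_i$,
$$\mathrm{med}\big(C_{i,a_i}:\sigma[i]=x\big)=\kappa_x-4\sum_{i<j}\beta_{ij}(a_i,a_j),\tag{1}$$
where the sum is over pairs of occurrences of $x$.

Let $x$ have $o\ge2$ occurrences, and put $e=\lfloor(o-2)/2\rfloor$. A *test* $(i,j,a,b)$ appends three bits to every cell of every occurrence of $x$:

* $C_{i,a'}$ receives $u,\,1-u,\,0$, where $u=1$ if $a'=a$ and $u=0$ otherwise;
* $C_{j,b'}$ receives $v,\,0,\,1-v$, where $v=1$ if $b'=b$ and $v=0$ otherwise;
* the cells of $e$ of the other occurrences receive $000$, and the remaining cells receive $111$.

A column in which $i$ and $j$ have bits $y$ and $z$ contributes $e+y+z-2yz$ to $\mathrm{med}$ if $o$ is even, and $e+1-yz$ if $o$ is odd. So the three columns contribute $3e+2-2uv$ and $3e+3-uv$, respectively.

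Apply each test $\beta_{ij}(a,b)$ times if $o$ is even, and twice as often if $o$ is odd. The total contribution is a constant minus $2\sum_{i<j}\beta_{ij}(a_i,a_j)$. Pad the cells of all variables with zeros to a common positive length, and then append to each cell its bitwise complement. This balances the cells and doubles $\mathrm{med}$, which gives (1). A variable with one occurrence needs no tests.

Let $A_i=C_{i,0}\cdots C_{i,T-1}$, a word of length $S=TK$. Suppose that $\ell$ has odd entries, that $P_m=T$, and that each occurrence $i$ is aligned with the cells $P_{i-1},\dots,P_i-1$ of $A_i$. Sum (1) over these cells. The terms $F_{ij}$ telescope, and the best image of $x$ causes
$$\Big(\kappa_x-8M\tbinom o2\Big)\ell_x+4\sum_{i<j}\big(F_{ij}(P_{i-1},P_{j-1})-F_{ij}(P_i,P_j)\big)$$
mismatches. Write each $\ell_x$ as $P_i-P_{i-1}$ for one occurrence $i$ of $x$. Then all variables together cause
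$$\sum_{i=0}^m\mu_iP_i+4\sum_{i<j}\big(g^-_{ij}(P_{i-1},P_{j-1})+g^+_{ij}(P_i,P_j)\big)\tag{2}$$
mismatches, for even integers $\mu_i$ that do not depend on $\ell$.

**Second gadget.** Let $\phi_i(P)=2f_i(P)-\mu_iP/2$, and let $M'$ be the largest value of $|\phi_i(P)|$. Put $H=S+(m+2)M'$ and $\Lambda=H+M'$.

Fix $0<i<m$. Call $s\in[0:S]$ *legal for $i$* if $s=KP$ with $P\equiv i\pmod2$. Put $b_i(s)=H-\phi_i(P)$ in that case, and $b_i(s)=0$ otherwise. Let $Z_i$ consist of $\Lambda$ binary blocks, each indexed by $[0:S]$, such that exactly $b_i(s)$ blocks have a one at index $s$. Define
$$t_i=0^S(1\,0^S)^\Lambda,\qquad\text{so that } |t_i|=S+|Z_i|.$$

Suppose that $t_i$ is placed at offset $s$ in $A_iZ_iA_{i+1}$. It then covers $A_i[s+1:S]\,Z_i\,A_{i+1}[1:s]$, and its ones meet index $s$ of every block of $Z_i$. The number of mismatches is the number of covered ones, plus $\Lambda$, minus $2b_i(s)$. Let $|Z_i|_1$ be the number of ones in $Z_i$, and put $c_i=|Z_i|_1+S/2+\Lambda-2H$. Since the cells are balanced, the number of mismatches is

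* exactly $c_i+2\phi_i(P)$, if $s=KP$ is legal;
* at least $c_i+2H-S/2$, if $s$ is not legal.

**Final assemblage.** Set
$$w=A_1Z_1A_2\cdots Z_{m-1}A_m,\qquad\alpha=\sigma[1]\,t_1\,\sigma[2]\cdots t_{m-1}\,\sigma[m],$$
$$\Delta=\sum_{0<i<m}c_i-2\phi_0(0)-2\phi_m(T).$$

**Correctness of the reduction.** For a substitution $h$, let $s_i=|h(\sigma[1:i])|$. We have $|h(\alpha)|=|w|$ exactly when $s_m=S$. In that case $t_i$ lies at offset $s_i$ in $A_iZ_iA_{i+1}$, and occurrence $i$ is aligned with $A_i[s_{i-1}+1:s_i]$.

If some $s_i$ with $0<i<m$ is not legal, the terminals alone cause at least
$$\sum_ic_i+2H-S/2-2mM'>\sum_ic_i+4M'\ge\Delta$$
mismatches. Otherwise $|h(x)|=K\ell_x$ for a vector $\ell$ of positive odd integers with $P_m=T$, and every such vector arises in this way. By (2) and the second gadget, the best substitution with these lengths causes exactly $\Delta+4\,\mathrm{cost}(\ell)$ mismatches. So the two instances are equivalent. All words and numbers above are polynomially bounded. ∎

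We use this lemma through three types of *local conditions* on $\ell$:

* **(A)** an arbitrary condition on one number $P_i$;
* **(B)** an arbitrary condition on $(P_{i-1},P_{j-1})$, or on $(P_i,P_j)$, where $\sigma[i]=\sigma[j]$;
* **(C)** the condition $\lfloor P_{i-1}/U\rfloor=\lfloor P_i/U\rfloor$, for a positive integer $U$.

Say that a problem *reduces to $\sigma$* if each of its instances can be turned into a list of instances as in Lemma 5.1, so that the answer is positive exactly when some instance in the list is positive.

**Lemma 5.2.** *Consider the question whether some vector $\ell$ of positive odd integers with $P_m\le T_{\max}$ satisfies given local conditions. It reduces to $\sigma$ in time polynomial in $m$, $T_{\max}$ and the number of conditions.*

*Proof.* Build one instance of $\mathtt{Place}$ for each positive $T\le T_{\max}$ with $T\equiv m\pmod2$. Charge $1$ for each violated condition of type (A) or (B). For a condition of type (C), charge $\lfloor P_i/U\rfloor-\lfloor P_{i-1}/U\rfloor$. This charge is a sum of two terms allowed in $\mathtt{Place}$, and it is non-negative because $P_{i-1}\le P_i$. Hence the cost is at most $0$ exactly when all conditions hold. Apply Lemma 5.1. ∎

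### 5.2 Encoding constraint satisfaction in a given skeleton

We store information in residues, using the following observation.

**Lemma 5.3.** *Let $v_1,\dots,v_k\in[-m:m]^X$ be linearly independent over $\mathbb Q$, and let $q>m^{2m}$ be a prime. Then the residues of $v_1\cdot\ell,\dots,v_k\cdot\ell$ modulo $q$ can be prescribed arbitrarily by a choice of $\ell$ modulo $q$.*

*Proof.* Some $k\times k$ minor is non-zero. As $k\le m$, its absolute value is at most $m!\,m^m<q$. So it is invertible modulo $q$. ∎

Below, $f$ denotes computable functions.

**Theorem 5.4.** *Binary CSP on the complete graph with $\mathrm{rr}(\sigma)$ vertices reduces to $\sigma$ in $f(\sigma)N^{O(1)}$ time.*

*Proof.* Let $\dim R_x=k=\mathrm{rr}(\sigma)$. As $R_x\subseteq V_x^+$, there are occurrences $i_1,\dots,i_k$ of $x$ with linearly independent end vectors. Take the least prime $q>\max(N,m^{2m})$. For all $a<b$, require that $(P_{i_a}\bmod q,\ P_{i_b}\bmod q)\in\Gamma_{ab}$. These conditions have type (B).

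A vector satisfying them gives a solution of the CSP. Conversely, by Lemma 5.3 and the Chinese remainder theorem, every solution comes from a vector with odd entries below $2q$. Apply Lemma 5.2 with $T_{\max}=2qm$. ∎

The case of large treewidth presents two obstacles. First, each prime multiplies the length of $w$ by a power of $N$, so we can afford only boundedly many primes. Second, conditions of type (B) compare starts with starts and ends with ends. A value must also travel from the start of a variable to its end. For some variables it will travel through a vector of $R_x$. The other variables will be kept short, so that the value can travel through a condition of type (C).

**Theorem 5.5.** *Let $\sigma$ be reduced, with $\mathrm{rr}(\sigma)\le d$. Let $G'$ be $G_\sigma$ without the variables $\sigma[1]$ and $\sigma[m]$. Binary CSP on $G'$ reduces to $\sigma$ in $f(\sigma)N^{O_d(1)}$ time, where the exponent depends only on $d$.*

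*Proof.* Let $X'$ be the vertex set of $G'$, and take $r$ and $\delta$ from Section 4. For $x\in X'$, let $j_x$ be the last occurrence of $x$. Then $1<j_x<m$, and $\sigma[j_x+1]$ is a neighbour of $x$ in $G_\sigma$. For each edge $e$ of $G'$, fix a boundary $b_e$ with $e=\{\sigma[b_e],\sigma[b_e+1]\}$.

We choose three families of vectors, and colour each so that its colour classes are linearly independent. These choices depend only on $\sigma$ and can be found by exhaustive search.

**First family.** It consists of $p_{j_x-1}$ and $p_{j_x}$ for $x\in X'$, and of $p_{b_e}$ for the edges $e$ of $G'$. Repetitions count as separate members.

By Corollary 4.2, a given variable stands immediately after the boundary of at most $1+\delta+\delta$ members. By Lemma 4.1, a subspace $D$ thus contains at most $(2\delta+1)r\dim D$ members. Theorem 2.2 gives a colouring with $(2\delta+1)r$ colours.

**Second family.** For an edge $e=xy$ of $G'$, let
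$$S_e=\{p_{j_z}-p_j: z\in e,\ \sigma[j]=z\}.$$
This set spans $R_x+R_y$. Every set $J$ of edges contains a matching of size at least $|J|/(2\delta)$. So Lemma 4.4 gives
$$|J|\le2\delta(d+6)\dim\mathrm{span}\bigcup_{e\in J}S_e.$$
Theorem 2.2 yields vectors $v_e\in S_e$ and a colouring with $2\delta(d+6)$ colours.

Each $v_e$ has the form $p_{j_z}-p_j$ for an endpoint $z$ of $e$. Fix one such endpoint for each edge, and let $L$ be the set of these endpoints. For each $z\in L$ keep just one of its vectors, written $p_{j_z}-p_{j'_z}$, with its colour. The kept vectors form the second family.

The set $L$ meets every edge of $G'$. Hence $E=X'\setminus L$ is an independent set of $G_\sigma$.

**Third family.** Let $\pi=\pi_{X\setminus E}$. The family consists of the vectors $\pi p_{j_x}=\pi p_{j_x-1}$ for $x\in E$.

Each of them is the vector of a boundary of $\sigma|_{X\setminus E}$. That boundary is not $0$, because $\sigma[1]\notin E$. It is followed by $\sigma[j_x+1]$, which is a neighbour of $x$ and so lies outside $E$. A given variable plays this role for at most $\delta$ members. Lemma 4.1, applied to $\sigma|_{X\setminus E}$, and Theorem 2.2 give a colouring with $\delta r$ colours.

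**Final assemblage.** Use disjoint sets of colours for the three families. Their total number $c$ depends only on $d$. Assign to the colours the first $c$ primes above $\max(N^2,m^{2m})$. Let $Q$ be twice the product of the primes of the first two families, and let $Q'$ be the product of the primes of the third. Put
$$U=mQ,\qquad T_{\max}=m(Q+UQ').$$
By Bertrand's postulate, $T_{\max}\le f(\sigma)N^{2c}$.

Given $\ell$, we read off the following numbers. Each is reduced modulo the prime of the corresponding member of the corresponding family.

1. From the first family: $\mathrm{in}_x=P_{j_x-1}$, $\ \mathrm{out}_x=P_{j_x}$ and $\mathrm{val}_e=P_{b_e}$.
2. From the second family, for $x\in L$: $\mathrm{link}^-_x=P_{j_x-1}-P_{j'_x-1}$ and $\mathrm{link}^+_x=P_{j_x}-P_{j'_x}$.
3. From the third family, for $x\in E$: $\mathrm{link}^-_x=\lfloor P_{j_x-1}/U\rfloor$ and $\mathrm{link}^+_x=\lfloor P_{j_x}/U\rfloor$.

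We impose the following conditions.

* For $x\in X'$, we require $\mathrm{in}_x=\mathrm{link}_x^-$, and we require $\mathrm{out}_x=\mathrm{link}_x^+$. Both have type (B) if $x\in L$, and type (A) if $x\in E$.
* For $x\in E$, we require $\lfloor P_{j_x-1}/U\rfloor=\lfloor P_{j_x}/U\rfloor$. This has type (C).
* For an edge $e$, let $x=\sigma[b_e]$ and $y=\sigma[b_e+1]$. We require $\mathrm{val}_e=aN+a'$ for some $(a,a')\in\Gamma_{xy}$, which has type (A). We also require $\lfloor\mathrm{val}_e/N\rfloor=\mathrm{out}_x$ and $\mathrm{val}_e\bmod N=\mathrm{in}_y$. The former concerns two ends of $x$ and the latter two starts of $y$. So they have type (B), or type (A) if the two occurrences coincide.

**Correctness of the reduction.** Suppose that $\ell$ satisfies all conditions. For $x\in L$ we have $\mathrm{link}^-_x=\mathrm{link}^+_x$, since both occurrences of $x$ have length $\ell_x$. For $x\in E$ the same equality follows from the condition of type (C). Hence $\mathrm{in}_x=\mathrm{out}_x$ for all $x\in X'$. Call this number $a_x$. The edge conditions give $(a_x,a_y)\in\Gamma_{xy}$ for every edge, so the CSP is satisfiable.

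Conversely, let $(a_x)$ be a solution. By Lemma 5.3 and the Chinese remainder theorem, there is a vector $\ell^{\mathrm{lo}}$ with odd entries in $[1:Q-1]$ for which

* $\mathrm{in}_x=\mathrm{out}_x=a_x$ for $x\in X'$;
* $\mathrm{val}_e=a_xN+a_y$, where $x=\sigma[b_e]$ and $y=\sigma[b_e+1]$;
* $\mathrm{link}^\pm_x=a_x$ for $x\in L$.

In the same way, there is a vector $\ell^{\mathrm{hi}}\in[0:Q'-1]^X$ that vanishes on $E$ and satisfies $p_{j_x}\cdot\ell^{\mathrm{hi}}\equiv a_x$ modulo the prime of $x$ in the third family, for every $x\in E$.

Put $\ell=\ell^{\mathrm{lo}}+U\ell^{\mathrm{hi}}$. Since $Q$ divides $U$, the entries of $\ell$ are odd and the numbers in items 1 and 2 are unchanged. Since $0\le p_i\cdot\ell^{\mathrm{lo}}<U$, we have $\lfloor P_i/U\rfloor=p_i\cdot\ell^{\mathrm{hi}}$ for all $i$. For $x\in E$ this number is the same at the boundaries $j_x-1$ and $j_x$, and it gives $\mathrm{link}_x^\pm=a_x$. So all conditions hold, and $P_m\le T_{\max}$. Lemma 5.2 completes the proof. ∎

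### 5.3 The dichotomy

**Theorem 5.6.** *Let $\mathcal C$ be a recursively enumerable class of skeletons. If $\mathrm{rr}(\sigma)$ and $\mathrm{tw}(G_\sigma)$ are bounded on $\mathcal C$, then $\mathtt{MisMatch}_{\mathcal C}$ is solvable in polynomial time. Otherwise it is W[1]-hard with parameter $|\sigma|$ under fpt Turing reductions, even over a binary alphabet.*

*Proof.* The first statement follows from Theorem 3.1. For the second, we associate a graph with each $\sigma\in\mathcal C$.

* If the return rank is unbounded, take the complete graph on $\mathrm{rr}(\sigma)$ vertices.
* Otherwise, take the graph $G'$ of the reduced skeleton $\hat\sigma$. By Lemma 4.3, its treewidth is at least $\mathrm{tw}(G_\sigma)/2-3$.

In both cases the associated graphs form a recursively enumerable class of unbounded treewidth. By Theorem 2.1, binary CSP on this class is W[1]-hard.

Given an instance, enumerate $\mathcal C$ until a skeleton $\sigma$ associated with its graph appears. The time for this depends only on the graph. In the first case apply Theorem 5.4. In the second, apply Theorem 5.5 to $\hat\sigma$, and use Lemma 4.3 to pass to patterns with skeleton $\sigma$. The exponent of $N$ is a constant for the class $\mathcal C$, so this is an fpt Turing reduction. ∎

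Because that exponent is constant, the second part of Theorem 2.1 transfers as well.

**Corollary 5.7.** *Assume ETH, and let $\mathcal C$ be recursively enumerable. If $d=\mathrm{rr}(\sigma)$ is unbounded on $\mathcal C$, then $\mathtt{MisMatch}_{\mathcal C}$ cannot be solved in $f(\sigma)n^{o(d/\log d)}$ time. If $d$ is bounded and $k=\mathrm{tw}(G_\sigma)$ is unbounded, it cannot be solved in $f(\sigma)n^{o(k/\log k)}$ time.*

## 6 Matching Patterns under Edit Distance

We work over the alphabet $\{0,1,\#,\langle,\rangle\}$, and call $0$ and $1$ *bits*. The *markers* are the words $\mathsf M_\lambda=\langle\,\#^\lambda\,\rangle$. For a threshold $\Delta\ge0$, put $\mathsf M=\mathsf M_1\cdots\mathsf M_{2\Delta+1}$.

**Lemma 6.1.** *If $d_{\mathtt{ED}}(u,v)\le\Delta$, then there is $\lambda\in[1:2\Delta+1]$ with the following property. Cutting $u$ and $v$ at all occurrences of $\mathsf M_\lambda$ gives equally many pieces $u_0,\dots,u_k$ and $v_0,\dots,v_k$, and $\sum_cd_{\mathtt{ED}}(u_c,v_c)\le\Delta$.*

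*Proof.* Write an optimal alignment as a sequence of columns. An edit *damages* an occurrence of a marker if its column lies in the range of columns spanned by that occurrence. Occurrences of markers in a word never overlap, so each edit damages at most one in $u$ and one in $v$. Hence, for some $\lambda$, no occurrence of $\mathsf M_\lambda$ is damaged. Each of these is aligned letter by letter with an occurrence in the other word. Cut the alignment there. ∎

**Lemma 6.2.** *Let $\alpha$ be a binary pattern without adjacent variables, and let $w$ be a binary word. Let $\varphi$ map each bit $a$ to $a\mathsf M$ and fix all variables. Put $\alpha'=\mathsf M\varphi(\alpha)$ and $w'=\mathsf M\varphi(w)$. Then $d_{\mathtt{HAM}}(\alpha,w)\le\Delta$ if and only if $d_{\mathtt{ED}}(\alpha',w')\le\Delta$.*

*Proof.* If $h$ causes at most $\Delta$ mismatches, then the substitution $\varphi\circ h$ needs at most $\Delta$ edits.

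Conversely, let $d_{\mathtt{ED}}(h'(\alpha'),w')\le\Delta$. Take $\lambda$ and the pieces $u_c,v_c$ from Lemma 6.1. In $\alpha'$, each variable is preceded by $\rangle$, and is followed by a bit or by nothing. So every occurrence of $\mathsf M_\lambda$ in $h'(\alpha')$ lies inside an explicit copy of $\mathsf M$ or inside the image of a variable.

Let $h(x)$ have one letter for each occurrence of $\mathsf M_\lambda$ in $h'(x)$. To define this letter, look at the part of $h'(x)$ that precedes this occurrence and follows the previous one, if there is one. Take the first bit of that part, or $0$ if it has no bit.

The letters of $h(\alpha)$ correspond, in order, to the occurrences of $\mathsf M_\lambda$ in $h'(\alpha')$ after the first. Hence $|h(\alpha)|=|w|$.

For $c\in[1:|w|]$, the piece $v_c$ contains exactly one bit, namely $w[c]$. Suppose that $u_c=v_c$. If the $c$-th letter of $h(\alpha)$ is a terminal of $\alpha$, then it occurs in $u_c$, so it equals $w[c]$. Otherwise $u_c$ is the part used to define that letter, possibly preceded by a suffix of $\mathsf M$, and again the letter equals $w[c]$. Thus $h(\alpha)$ and $w$ differ in at most $\Delta$ positions. ∎

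For variables with many occurrences we start from the following problem, as was done for unary patterns in [11]. Nicolas and Rivals [16] proved that it is W[1]-hard with parameter $k$.

> **Median String**
> **Input:** Binary words $s_1,\dots,s_k$ and an integer $B$ with $0\le B\le\sum_i|s_i|$.
> **Question:** Is $\mathrm{OPT}:=\min_{v\in\{0,1\}^*}\sum_id_{\mathtt{ED}}(v,s_i)$ at most $B$?

**Lemma 6.3.** *If $\mathrm{occ}(\sigma)\ge k^2$, then Median String with $k$ words reduces in polynomial time to one instance of $\mathtt{EdMatch}$ with skeleton $\sigma$.*

*Proof.* We first note that a word $v$ with $g$ letters other than bits satisfies
$$\sum_id_{\mathtt{ED}}(v,s_i)\ge\mathrm{OPT}+g.\tag{3}$$
Indeed, such a letter is edited in every alignment with an $s_i$. Apply to $v$ the edit that this letter undergoes in an optimal alignment with $s_1$. The distance to $s_1$ drops, and no other distance grows. Repeating this $g$ times gives a binary word and proves (3).

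Let $x$ have $qk+e$ occurrences, where $0\le e<k\le q$. Put $A=2\sum_i|s_i|$ and $\Delta=qB+eA$. Assign a word $z_i$ to each occurrence $i$ in $\sigma$. The occurrences of $x$ receive $q$ copies of each of $s_1,\dots,s_k$, and $e$ copies of $\#^A$. All other occurrences receive the empty word. Set
$$\alpha=\sigma[1]\,\mathsf M\,\sigma[2]\cdots\mathsf M\,\sigma[m],\qquad w=z_1\,\mathsf M\,z_2\cdots\mathsf M\,z_m .$$

An optimal median has length at most $|s_1|+\mathrm{OPT}\le A$, so its distance to $\#^A$ is $A$. Substituting it for $x$ and erasing the other variables costs at most $q\,\mathrm{OPT}+eA$. This is at most $\Delta$ if $\mathrm{OPT}\le B$.

Conversely, let $d_{\mathtt{ED}}(h(\alpha),w)\le\Delta$, and take $\lambda$ from Lemma 6.1. The word $w$ has exactly $m-1$ occurrences of $\mathsf M_\lambda$. So $h(\alpha)$ has only its $m-1$ explicit ones. Removing a common prefix or suffix preserves edit distance, and therefore $\sum_id_{\mathtt{ED}}(h(\sigma[i]),z_i)\le\Delta$.

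Let $h(x)$ have $g$ letters other than bits. Its distance to $\#^A$ is at least $A-g$. With (3) we obtain
$$q(\mathrm{OPT}+g)+e(A-g)\le qB+eA.$$
As $q\ge e$, it follows that $\mathrm{OPT}\le B$. ∎

**Theorem 6.4.** *Let $\mathcal C$ be a recursively enumerable class of skeletons. If $\mathrm{occ}(\sigma)$ and $\mathrm{tw}(G_\sigma)$ are bounded on $\mathcal C$, then $\mathtt{EdMatch}_{\mathcal C}$ is solvable in polynomial time. Otherwise it is W[1]-hard with parameter $|\sigma|$ under fpt Turing reductions, even over five letters.*

*Proof.* The algorithm is of the kind indicated in [11]. The distance $d_{\mathtt{ED}}(\alpha,w)$ is the minimum, over all factorisations $w=v_0u_1v_1\cdots u_mv_m$, of
$$\sum_id_{\mathtt{ED}}(t_i,v_i)+\sum_x\min_u\sum_{\sigma[i]=x}d_{\mathtt{ED}}(u,u_i).$$
Let a state of $x$ list the endpoints of its factors $u_i$. If $\mathrm{occ}(\sigma)\le c$, there are at most $(n+1)^{2c}$ states. The inner minimum is a median of at most $c$ words, and can be computed in $n^{O(c)}$ time [20]. The term $d_{\mathtt{ED}}(t_i,v_i)$ depends only on the states of the variables next to $t_i$; we set it to $\infty$ if their factors overlap or are out of order. So dynamic programming on a tree decomposition of $G_\sigma$ takes polynomial time.

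If $\mathrm{occ}$ is unbounded on $\mathcal C$, enumerate $\mathcal C$ until a skeleton with $\mathrm{occ}(\sigma)\ge k^2$ appears, and apply Lemma 6.3.

If $\mathrm{occ}$ is bounded, then so is the return rank, and the treewidth must be unbounded. We follow the second case of the proof of Theorem 5.6. The instances produced by Theorem 5.5 for $\hat\sigma$ are binary and have no adjacent variables. Discard those with $\Delta<0$, which are negative, and apply Lemma 6.2 to the rest. Lemma 4.3 then turns them into instances with skeleton $\sigma$. ∎
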